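# A direct proof that rational Cuntz states peak on the free disk algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Martin and Shamovich proved that the state of the Cuntz algebra given by an irreducible finite-dimensional row coisometry and a unit vector is a peak state for the free disk algebra, and that it peaks at a noncommutative rational inner function $b$. We give a short, self-contained proof. A single identity computes all the moments of any state with $\nu(b)=1$. No dilation theory or structure theory of representations is needed. The proof also gives a closed formula for the vector that defines the peak state.

## 1. The theorem

Let $d\ge 2$. The Cuntz algebra $\mathcal O_d$ is the universal C\*-algebra generated by $s_1,\dots,s_d$ subject to
$$s_i^*s_j=\delta_{ij}1,\qquad \sum_j s_js_j^*=1 .$$
For a word $\alpha=i_1\cdots i_k$ write $s_\alpha=s_{i_1}\cdots s_{i_k}$ and $s_\alpha^*=(s_\alpha)^*$, with $s_\emptyset=1$. We use the same notation for other tuples. The elements $s_\alpha s_\beta^*$ span a dense subspace of $\mathcal O_d$. As in [MS], we regard Popescu's free disk algebra $\mathbb A_d$ as the closed span of the $s_\alpha$.

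Following [CT], a state $\mu$ of $\mathcal O_d$ is an *$\mathbb A_d$-peak state* if some contraction $a\in\mathbb A_d$ satisfies
$$\mu(a^*a)=1>\nu(a^*a)\quad\text{for every state }\nu\ne\mu .$$
It *peaks at* an isometry $b\in\mathbb A_d$ if it is the only state that takes the value $1$ at $b$.

A tuple $T=(T_1,\dots,T_d)$ in $M_n=M_n(\mathbb C)$ is a *row coisometry* if $\sum_jT_jT_j^*=I$. It is *irreducible* if the $T_\alpha$ span $M_n$. In that case the $T_j$ have no nontrivial common invariant subspace. Irreducibility is preserved by joint similarity, and by passing to the adjoints $T_j^*$, the transposes $T_j^t$ or the entrywise conjugates $\overline{T_j}$.

Given an irreducible row coisometry $T$ and a unit vector $x\in\mathbb C^n$, put $Q=I-xx^*$. The associated rational function ([JMS]; see [MS, (2.2)]) is
$$\mathfrak b(z)=\mathfrak b_{T,x}(z)=x^*\Big(I-\sum_j z_jT_j^*Q\Big)^{-1}\sum_j z_jT_j^*x. \tag{1}$$
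It is evaluated at a tuple of operators by reading $z_jT_j^*$ as $z_j\otimes T_j^*$.

**Theorem 1.** *Let $T$ be an irreducible row coisometry on $\mathbb C^n$ and let $x\in\mathbb C^n$ be a unit vector.*

**(a)** *The element $b=\mathfrak b(s)$ is well defined and is an isometry in $\mathbb A_d$.*

**(b)** *There is an invertible $R\in M_n$ such that the matrices $Z_j=R^{-1}T_j^tR$ form a row coisometry, which is necessarily irreducible.*

*For any such $R$, put $y=R^*\bar x/\|R^*\bar x\|$. Then:*

**(c)** *The formula*
$$\mu_{Z,y}(s_\alpha s_\beta^*)=y^*Z_\alpha Z_\beta^*\,y$$
*defines a state of $\mathcal O_d$. It is an $\mathbb A_d$-peak state, and it peaks at $b$.*

**(d)** *The matrix $\mathfrak b(Z)$ is well defined, and its eigenspace for the eigenvalue $1$ is $\mathbb Cy$.*

This is the main theorem of Martin and Shamovich [MS, Theorem 3.5], together with the existence statements on which its formulation depends. In [MS], $y$ is defined by (d), and the Cuntz state is defined as the unique state extending $s_\alpha\mapsto y^*Z_\alpha y$. Uniqueness of this extension follows from (c), because $b\in\mathbb A_d$.

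### Previous work

The states $\mu_{Z,y}$ are finitely correlated in the sense of Bratteli and Jorgensen [BJ]. For homogeneous polynomial isometries $u\in\mathbb A_d$, Kawamura [Ka1] determined when exactly one state satisfies $\nu(u)=1$.

The only earlier proof of Theorem 1 that I know of is the one in [MS]. It takes (a) and (b) from the literature on rational multipliers and joint spectral radii, in particular [JMS]. It then has three parts.

1. A Schur complement argument converts eigenvalues of $\mathfrak b$ into eigenvalues of a linear pencil.
2. A norm-attainment argument, together with Perron–Frobenius theory for positive maps [EH, F], produces an isometric intertwiner.
3. Uniqueness of minimal isometric dilations identifies the GNS representation. The structure theory of Davidson, Kribs and Shpigel [DKS] then shows that $b$ has a one-dimensional fixed space in that representation.

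It also uses the unique extension result [JMT, Proposition 5.11].

### What is new

The new contributions are the proof and the formula for $y$. The proof rests on identity (3) below. This identity gives the intertwiner explicitly, and it shows that the intertwiner sends a known vector to the GNS vector. The state can then be read off, with no need to identify its representation.

Step 2 below is this argument. The other steps prove from scratch that the objects in the statement exist and are the ones used in [MS]. Beyond linear algebra, we use only the Cuntz relations, the Neumann series, the GNS construction and compactness of the state space.

Some ingredients are familiar. The use of an intertwiner $V$, and the observation that $V^*V$ is a fixed point of a completely positive map, come from [MS, Lemmas 3.2 and 3.4]. Lemma 2 is a variant of the standard maximum principle for such fixed points; see [DKS, Kr]. The verification that $b^*b=1$ is the usual energy identity for an isometric realization. Kawamura [Ka2, §2.1], building on work of Dutkay, Haussermann and Jorgensen, placed fixed vectors of analytic isometries in finite-dimensional co-invariant subspaces by a different argument. None of these results is assumed below.

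## 2. The proof

Inner products are linear in the second variable.

**Lemma 2.** *Let $W$ be an irreducible row coisometry on $\mathbb C^n$ and let $P\in M_n$ be an orthogonal projection. If $A\ge0$ and $A=P\big(\sum_jW_jAW_j^*\big)P$, then $A$ is a multiple of $I$.*

*Proof.* We may assume that $\lambda=\|A\|>0$. If $Av=\lambda v$, then $Pv=v$, so
$$\sum_j\langle W_j^*v,(\lambda I-A)W_j^*v\rangle=\lambda\|v\|^2-\langle v,Av\rangle=0 .$$
Since $\lambda I-A\ge0$, each $W_j^*v$ lies in $\ker(\lambda I-A)$. This kernel is therefore a nonzero common invariant subspace of the $W_j^*$, so it equals $\mathbb C^n$. ∎

### Step 1. The isometry $b$

We work with matrices over $\mathcal O_d$. Each $s_j$ acts entrywise and commutes with complex matrices. Put $M=\sum_js_jT_j^*\in M_n(\mathbb A_d)$. The relations $s_i^*s_j=\delta_{ij}1$ give
$$s_j^*M=T_j^*,\qquad M^*AM=\sum_jT_jAT_j^*\quad(A\in M_n).$$
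In particular, $M^*M=I$.

Since $MQ$ is a contraction, the positive elements $A_k=(MQ)^{*k}(MQ)^k$ decrease. By induction they lie in $M_n$ and satisfy
$$A_{k+1}=Q\Big(\sum_jT_jA_kT_j^*\Big)Q .$$
By Lemma 2 their limit is a multiple of $I$. It annihilates $x$, so it is $0$. Thus $\|(MQ)^k\|\to0$, so $MQ$ has spectral radius less than $1$. Hence the series $(I-MQ)^{-1}=\sum_k(MQ)^k$ converges in $M_n(\mathbb A_d)$.

Define the column
$$f=(I-MQ)^{-1}Mx\in\mathbb A_d^{\,n}.$$
Then
$$b=x^*f,\qquad f=M(Qf+x). \tag{2}$$
Using $M^*M=I$ and $Qx=0$, we get
$$f^*f=f^*Qf+1=f^*f-b^*b+1 .$$
So $b^*b=1$, which proves (a).

Now multiply the second equation in (2) on the left by $s_j^*$. Since $Qf=f-xb$, we obtain
$$\boxed{\,s_j^*f=T_j^*\big(f+x(1-b)\big).\,} \tag{3}$$

### Step 2. The value at $b$ determines the state

Let $\nu$ be any state with $\operatorname{Re}\nu(b)=1$. Let $\mathcal O_d$ act on the GNS space $H$ of $\nu$, with cyclic unit vector $\xi$. Then $b\xi=\xi$, because $\|b\xi-\xi\|^2=2-2\operatorname{Re}\nu(b)=0$.

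Define $X:\mathbb C^n\to H$ by
$$Xv=(v^tf)\xi=\sum_iv_if_i\xi .$$
Multiply (3) on the left by $v^t$ and apply the result to $\xi$. The term containing $1-b$ vanishes, and $v^tT_j^*=(\overline{T_j}v)^t$. Together with $b=x^*f$, this gives
$$s_j^*X=X\overline{T_j},\qquad X\bar x=\xi. \tag{4}$$

Let $R$ be any matrix as in (b); Step 3 shows that one exists. Multiplying $R$ by a positive number changes neither $Z$ nor $y$, so we may assume that $y=R^*\bar x$. Put $V=X(R^*)^{-1}$. Since $Z_j^*=R^*\overline{T_j}(R^*)^{-1}$, the equations (4) become
$$s_j^*V=VZ_j^*,\qquad Vy=\xi. \tag{5}$$
Therefore
$$V^*V=\sum_jV^*s_js_j^*V=\sum_jZ_j(V^*V)Z_j^* .$$
By Lemma 2 with $P=I$, the matrix $V^*V$ is a multiple of $I$. Since $\|Vy\|=\|y\|=1$, it equals $I$. Now (5) gives
$$\nu(s_\alpha s_\beta^*)=\langle s_\alpha^*Vy,\,s_\beta^*Vy\rangle=\langle VZ_\alpha^*y,\,VZ_\beta^*y\rangle=y^*Z_\alpha Z_\beta^*y. \tag{6}$$

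### Step 3. The state $\nu$ and the matrix $R$ exist

Average any state of $\mathcal O_d$ over the automorphisms $s_j\mapsto e^{i\theta}s_j$. This gives a state $\tau$ with $\tau(s_\alpha)=0$ for all $\alpha\neq\emptyset$. By (2), $b$ lies in the closed algebra spanned by these $s_\alpha$, so $\tau(b^k)=0$ for $k\ge1$.

Let $\Omega$ be the GNS vector of $\tau$. Since $b$ is an isometry, the vectors $\Omega,b\Omega,b^2\Omega,\dots$ are orthonormal. The vector state of $m^{-1/2}\sum_{k=0}^{m-1}b^k\Omega$ therefore takes the value $1-1/m$ at $b$. Any weak\* cluster point $\nu$ of these states satisfies $\nu(b)=1$.

For this $\nu$, take the map $X$ in (4), which was constructed without using $R$. Its kernel is invariant under the $\overline{T_j}$ and does not contain $\bar x$, so it is zero. Hence $R=(X^*X)^{1/2}$ is invertible, and
$$R^2=\sum_jX^*s_js_j^*X=\sum_jT_j^tR^2\,\overline{T_j}.$$
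This says that the matrices $R^{-1}T_j^tR$ form a row coisometry, which proves (b).

Now let $R$ be any matrix as in (b). We have shown that a state with $\nu(b)=1$ exists, and that every state with $\operatorname{Re}\nu(b)=1$ is given by (6). Thus $\mu=\mu_{Z,y}$ is a state, $\mu(b)=1$, and $\operatorname{Re}\nu(b)<1$ for every other state $\nu$. The contraction $a=(1+b)/2\in\mathbb A_d$ satisfies
$$a^*a=\tfrac12(1+\operatorname{Re}b),$$
so $\mu(a^*a)=1>\nu(a^*a)$ for every state $\nu\ne\mu$. This proves (c).

### Step 4. The vector $y$ spans the eigenspace

Take the isometry $V$ of Step 2 for $\nu=\mu$. By (5), $V^*s_\alpha V=Z_\alpha$ for every word $\alpha$. So $c\mapsto V^*cV$ is a unital homomorphism $\mathbb A_d\to M_n$ that sends $s_j$ to $Z_j$. Applying it entrywise to $(I-MQ)^{-1}$ shows that the inverse in (1) exists at $Z$, and that $\mathfrak b(Z)=V^*bV$. Hence
$$\mathfrak b(Z)y=V^*b\xi=V^*\xi=y .$$

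Suppose that $w$ is a unit vector with $\mathfrak b(Z)w=w$. The vector state of $Vw$ takes the value $1$ at $b$, so it equals $\mu$ by (c). Thus $w^*Z_\alpha w=y^*Z_\alpha y$ for all $\alpha$. Since the $Z_\alpha$ span $M_n$, we get $ww^*=yy^*$. This proves (d) and completes the proof of Theorem 1. ∎

## 3. Every irreducible pair occurs

The formula for $y$ shows at once that Theorem 1 covers all the states in question. This recovers the form of the result stated in the introduction of [MS], as well as [MS, Corollary 3.6].

**Corollary 3.** *Let $Z$ be any irreducible row coisometry on $\mathbb C^n$ and let $y$ be any unit vector. Then $\mu_{Z,y}$ is an $\mathbb A_d$-peak state that peaks at a rational inner function of the form (1). It is pure, it is the only state extending its restriction to $\mathbb A_d$, and it restricts to a weak\* exposed point of the state space of the operator system $\overline{\mathbb A_d+\mathbb A_d^*}$.*

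*Proof.* By Theorem 1(b) applied to $Z$, there is an invertible $G$ such that the matrices $T_j=G^{-1}Z_j^tG$ form an irreducible row coisometry. Transposing gives $Z_j=R^{-1}T_j^tR$ with $R=G^t$. Put $x=G^{-1}\bar y/\|G^{-1}\bar y\|$. Then $R^*\bar x=\overline{Gx}$ is a positive multiple of $y$. So Theorem 1(c) applies to $\mu_{Z,y}$, with $b=\mathfrak b_{T,x}(s)$.

By Step 3, $\mu_{Z,y}$ is the unique maximizer of the affine function $\nu\mapsto\nu(\operatorname{Re}b)$ on the state space of $\mathcal O_d$. It is therefore pure, and it is determined by its restriction to $\mathbb A_d$. Finally, $\operatorname{Re}b$ lies in the operator system, and every state of that system extends to a state of $\mathcal O_d$ by the Hahn–Banach theorem. So $\operatorname{Re}b$ exposes the restriction of $\mu_{Z,y}$. ∎

**Remark.** Our meaning of "peaks at $b$" is the one used in the proof of [MS, Theorem 3.5]. It cannot be strengthened to $|\nu(b)|<1$ for all $\nu\ne\mu$. Indeed, if $|\zeta|=1$, the averaging argument of Step 3 applied to $\bar\zeta b$ gives a state with $\nu(b)=\zeta$.
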